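# Producer-Side A/B Testing with Many Rankers: Consistency and Accuracy

Claude

*Autonomous unpublished manuscript*

## Abstract

A producer-side experiment assigns producers to different rankers but shows each consumer a single list, so the rankings have to be combined. Wang and Ba proposed two principles, consistency and monotonicity, under which the combined list compares the rankers fairly, and they gave a design that meets both for two rankers. We solve the problem for any number of rankers and any traffic split. With three or more rankers, no tie-breaking rule can be consistent in general. We give a polynomial-time design that is exactly consistent and strictly monotone, and that keeps each item within an absolute constant distance, in mean square, of its place in the most accurate list. If a producer may own $m$ items of the list, the distance is $O(m)$, and this order is optimal. For single-item producers, we also show that the two principles cost nothing in worst-case accuracy.

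## 1 Introduction

A change to a ranking model affects both the consumers who see a list and the producers whose items appear in it. The effect on consumers can be measured by giving each consumer one ranker. The effect on producers is harder to measure, because items from different arms of the experiment compete for the same positions.

The standard approach is counterfactual interleaving [1, 2]. Every ranker orders all the items, and each item requests the position given to it by the ranker of its own arm. The items are then sorted by their requests. This *merge* displaces items as little as possible, but it can displace different arms in different ways, which biases the comparison. Wang and Ba [3] therefore ask for two properties. **The law of an item's final position should depend only on the position it requested (consistency), and a better request should lead to a better position (monotonicity).** For two rankers they obtain both by choosing the tie-breaking probabilities. A uniformly random list has both properties and is useless, so the question for more rankers is how much accuracy the properties cost.

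In this paper, we answer this question with a design called CALM, for "**CAL**ibrated **M**erge". It blurs the merge locally and then cancels the remaining dependence on the arm by solving linear equations. Let $n$ be the length of the list, and let $m$ be the largest number of its items that belong to one producer. We show that:

1. **CALM is exactly consistent and strictly monotone for any number of arms.** It stays within $O(m)$ positions of the merge, whatever the list length, rankers and traffic split.
2. **For $m=1$, one fixed position law can be realized in every experiment.** Its mean squared displacement is $(n^2-1)/(6n)$, which is minimax among all designs, consistent or not.
3. **With three arms, it can happen that no merge is consistent**, and every consistent design must then be $\Omega(m)$ positions away from the merge on average.

Section 2 sets up the problem. Sections 3, 4 and 5 present the three results in this order, and Section 6 discusses their limits. All proofs are in the Appendix.

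**Related Work:** Ha-Thuc et al. [1] introduced counterfactual interleaving with small arms, so that conflicts are rare. The UniCoRn design of Nandy et al. [2] allows any number of arms of any size and breaks ties at random. They prove that it minimizes squared displacement, and we adopt their measure of accuracy. The closest work is that of Wang and Ba [3], who observe that random tie-breaking is biased. They set up their framework for a general set of arms, and construct their design for two arms with independently assigned items. We know of no earlier accurate and consistent design for three or more arms, or for producers with several items. Feedback between sessions is a separate source of bias [4], which we do not address.

Prescribing each agent's allocation law conditionally on its own type is the reduced-form problem of auction theory, solved for a single good by Border [5]. Fair contention resolution [6] is a single-slot relative of consistency. Our minimax result combines three classical tools: Hoeffding's comparison of non-identical with identical trials [7], the exchange property of optimal matchings that underlies valuated matroids [8], and the four-point condition for tree metrics [9]. We prove the versions that we need.

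## 2 Problem Setup

A session has $n$ items, indexed by $[n]=\{1,\dots,n\}$. They are divided among at least two producers, each owning at most $m$ items. There are $K$ rankers, given by permutations $\sigma_1,\dots,\sigma_K$ of $[n]$, and traffic shares $p_1,\dots,p_K>0$ that sum to one.

**Assumption 1.** Each producer is assigned to arm $k$ with probability $p_k$, independently of the other producers.

Let $G_i$ be the arm of the producer of item $i$. Item $i$ *requests* position $t_i=\sigma_{G_i}(i)$. Each position is requested by one item on average. A *design* specifies, for every assignment of arms, the law of a permutation $\Pi$, where $\Pi_i$ is the position at which item $i$ is shown. The *kernel* of arm $k$ is

$$\kappa_k(j,s)=\Pr(\Pi_i=s\mid G_i=k),\qquad i=\sigma_k^{-1}(j).$$

**Definition 1** (following [3]). A design is *consistent* if all the $\kappa_k$ equal one kernel $\kappa$. It is also *monotone* if $\sum_{s\le x}\kappa(j,s)$ is nonincreasing in $j$ for every $x\in[n-1]$. It is *strictly monotone* if these sums are strictly decreasing in $j$.

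The motivation, from [3], is as follows. Suppose that item $i$ earns $v_i\,\alpha(\Pi_i)$, where $v_i$ is its quality and $\alpha$ is an unknown nonincreasing attention curve. The readout of arm $k$ is the total earnings of its items divided by $p_k$. Under a consistent design, its expectation is

$$\sum_i v_i\,\tilde\alpha(\sigma_k(i)),\qquad \tilde\alpha(j)=\sum_s\kappa(j,s)\,\alpha(s).$$

All arms are thus scored by the same curve $\tilde\alpha$. If the design is strictly monotone and $\alpha$ is not constant, then $\tilde\alpha$ is strictly decreasing. A ranker that sorts by quality then has a larger expected readout than any ranker that does not.

As in [2], we measure the error of a design by

$$\mathrm{Err}(\Pi)^2=\frac1n\sum_i\mathbb E(\Pi_i-t_i)^2 .$$

A *merge* is a design in which $t_i<t_l$ implies $\Pi_i<\Pi_l$. By the rearrangement inequality, every merge attains the smallest error of any design. We call this value $\mathrm{Err}^*$.

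We write $M$ for the merge that breaks ties uniformly at random. It is generated by drawing independent uniform *scores* $u_i\in(t_i-1,t_i)$ and letting $M_i$ be the rank of $u_i$. The *state* is $\omega=(G_i,u_i)_{i\in[n]}$.

## 3 Design of Experiment

We assume here that $n\ge30m$. Shorter lists are handled by a direct formula in Appendix A.3. Put $q=1+\frac1{11m}$. For an integer threshold $\theta$, define

$$\varphi_\theta(r)=\frac1{1+q^{\,r-\theta}},\qquad h_\theta=\varphi_\theta(1-\varphi_\theta),\qquad H_\theta=\sum_{r=1}^nh_\theta(r).$$

Let $B=\lceil n/(10m)\rceil$ and $\theta_b=10mb$. The thresholds define cut points

$$x_0=0,\qquad x_b=\sum_{r=1}^n\varphi_{\theta_b}(r)\quad(1\le b<B),\qquad x_B=n.$$

These are deterministic and strictly increasing.

A blurred merge would put item $i$ ahead of the cut $x_b$ with probability $\varphi_{\theta_b}(M_i)$. We correct this probability by a function $\xi:[n]\times[K]\to\mathbb R$ of the item and its arm. Writing $\theta=\theta_b$, set

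$$\bar\xi(\omega)=\frac1{H_\theta}\sum_l h_\theta(M_l)\,\xi(l,G_l),\qquad C_{i,b}=\varphi_\theta(M_i)+h_\theta(M_i)\big(\xi(i,G_i)-\bar\xi(\omega)\big).\tag1$$

Subtracting $\bar\xi$ ensures that $\sum_iC_{i,b}=x_b$ in every state.

**Algorithm 1** (CALM)

1. For each $1\le b<B$, obtain a correction $\xi$ by solving (2) with $\theta=\theta_b$.
2. Compute the merge $M$ and the values $C_{i,b}$ in (1). Set $C_{i,0}=0$ and $C_{i,B}=1$.
3. Let $F_i$ be the piecewise linear function through the points $(x_b,C_{i,b})$.
4. Set $X_{is}=F_i(s)-F_i(s-1)$ for $i,s\in[n]$.
5. Write $X$ as a mixture of permutation matrices, and draw $\Pi$ from this mixture.

### 3.1 Calibration Problem

Fix $\theta$ and drop it from the notation. We need the mean of $C_{i,b}$, given $G_i=k$, to depend only on $j=\sigma_k(i)$. We compare item $i$ with a *virtual item* that belongs to no producer.

Draw a state $\omega$ and an independent uniform score $w\in(j-1,j)$. The virtual item has rank

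$$M^*=1+\#\{l:u_l<w\}.$$

Next, form a state $\omega'$ from $\omega$ as follows. Move the producer of $i$ to arm $k$, give item $i$ the score $w$, and draw fresh scores for that producer's other items. Let $M'$ be the rank of item $i$ in $\omega'$. By Assumption 1, $\omega'$ has the law of the state given $G_i=k$.

The calibration equations are

$$\mathbb E\big[\varphi(M')+h(M')\big(\xi(i,k)-\bar\xi(\omega')\big)\big]=\mathbb E\big[\varphi(M^*)-h(M^*)\,\bar\xi(\omega)\big]\quad\text{for all }(i,k).\tag2$$

The left side is $\mathbb E[C_{i,b}\mid G_i=k]$. The right side depends on $(i,k)$ only through $j$, which will give consistency. It also decreases as the virtual item moves down the list, which will give monotonicity. Both sides are affine in $\xi$.

**Lemma 1.** *If $n\ge30m$ and $\theta\in[n]$, then (2) has a unique solution, and $\|\xi\|_\infty\le3/20$.*

**Theorem 1.** *For all $K$, all rankers and all traffic shares, CALM is a consistent and strictly monotone design. For every state, item $i$ and integer $d\ge0$,*

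$$\Pr\big(|\Pi_i-M_i|\ge34m+d\mid\omega\big)\le e^{-d/(12m)}.$$

*Moreover,*

$$\mathrm{Err}(\Pi)\le\mathrm{Err}^*+47m.$$

*For rational shares, the design can be sampled exactly in expected polynomial time.*

For bounded $m$, CALM therefore has error $(1+o(1))\,\mathrm{Err}^*$ on every sequence of instances with $\mathrm{Err}^*\to\infty$.

**Agreement between rankers:** If all rankers put the same set of items in the top $j$ positions, the list can be cut after position $j$ and the pieces treated separately. A piece with a single producer is shown as requested. This preserves consistency and monotonicity, though not strictness. In particular, identical rankers leave the list unchanged.

## 4 A Minimax Design

The kernel of CALM depends on the instance. For single-item producers, there is also a kernel that depends only on $n$:

$$\kappa^\circ(j,s)=\int_{j-1}^{j}\binom{n-1}{s-1}\Big(\frac yn\Big)^{s-1}\Big(1-\frac yn\Big)^{n-s}dy .$$

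This is the kernel of the merge $M$ when the requests are independent and uniform on $[n]$.

**Theorem 2.** *Let $m=1$. For all $K$, all rankers and all traffic shares, there is a design with $\kappa_k=\kappa^\circ$ for every $k$. It is strictly monotone and satisfies*

$$\mathrm{Err}(\Pi)^2=\frac{n^2-1}{6n}.$$

*If the rankers are the $n$ cyclic shifts and the shares are equal, then no design has a smaller error.*

Thus, when the number of arms is unrestricted, the worst-case error is the same with and without the two principles. The proof shows that every allocation law achievable with i.i.d. items is achievable with independent non-identical items that have the same average distribution.

## 5 Comparison with Merges

We now show that departing from the merge is necessary. Divide the list into groups of $4m$ consecutive positions. Each group has its own four producers $P,Q,R,S$, with $m$ items each. Every ranker keeps a producer's items consecutive and in the same internal order, and orders the producers within each group as follows.

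| Ranker | 1st | 2nd | 3rd | 4th |
|---|---|---|---|---|
| $\sigma_1$ | $P$ | $Q$ | $R$ | $S$ |
| $\sigma_2$ | $P$ | $R$ | $Q$ | $S$ |
| $\sigma_3$ | $S$ | $P$ | $Q$ | $R$ |

Any further rankers equal $\sigma_1$.

**Theorem 3.** *For every $K\ge3$ and all traffic shares, no merge is consistent on this instance. If $K=3$ and the shares are equal, then every consistent design $\Pi$ and every merge $\tilde M$, coupled in any way on the same assignment of arms, satisfy*

$$\frac1n\sum_i\mathbb E|\Pi_i-\tilde M_i|\ge\frac{m+1}{324}.$$

So the tie-breaking approach of [3] cannot extend to three arms, even for $m=1$. The $O(m)$ distance from the merge in Theorem 1 is optimal up to a constant factor.

## 6 Discussion

Consistency and monotonicity can be achieved with any number of rankers. In the worst case, they require moving items $\Theta(m)$ positions from the merge, and no more.

The results have three limits. First, the constants in Theorem 1 are not optimized and are large for short lists. We have not evaluated CALM empirically. Second, Theorem 2 has exact constants but is an existence result, and we do not give an efficient sampler for it. Third, Wang and Ba also ask that a conflict-free set of requests be served unchanged, which our designs do not enforce. It would be useful to know whether this extra rule is compatible with the two principles for three or more arms, and whether the additive term in Theorem 1 can be replaced by a constant factor.

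## Broader Impact

Ranking experiments influence how exposure and income are divided among sellers and creators. A consistent design prevents a ranker from winning because the merging rule favors its arm. The added randomization changes what consumers see, and this cost should be weighed before deployment.

## A Appendix

We use the Birkhoff–von Neumann theorem [10]: every doubly stochastic matrix is a convex combination of permutation matrices. For a rational matrix, such a combination can be found in polynomial time by repeated bipartite matching. All norms $\|\xi\|$ below are maximum norms.

### A.1 Logistic Weights

We have $12/11\le q^m\le e^{1/11}<11/10$. In particular, $\ln q>1/(12m)$.

**Lemma 2.** *Let $\theta\in[n]$.*

*(a) For integers $r,r'$, put $\Lambda=q^{|r-r'|}$. Then*

$$(1-\Lambda^{-1})\,h(r)\le|\varphi(r)-\varphi(r')|\le(\Lambda-1)\,h(r),\qquad \Lambda^{-1}\le\frac{h(r')}{h(r)}\le\Lambda .$$

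*(b) If $n\ge30m$, then $H\ge22m/5$.*

*(c) Consider two lists $(G_l,u_l)_{l\in[n]}$, each with distinct scores, that differ in one entry. Their values of $\bar\xi$ differ by at most $\|\xi\|/H$.*

*Proof.* (a) Put $z=q^{r-\theta}$, $\lambda=q^{r'-r}$ and $\rho=(1+z)/(1+\lambda z)$. Direct calculation gives

$$\varphi(r)-\varphi(r')=(\lambda-1)\rho\,h(r),\qquad h(r')=\lambda\rho^2h(r).$$

Since $\rho$ lies between $1$ and $1/\lambda$, both claims follow.

(b) The weight $h(r)$ is a decreasing function of $|r-\theta|$. The $n$ distances $|r-\theta|$, listed in increasing order, are at most $0,1,\dots,n-1$ respectively. By (a), we have $h_0(d)\ge(\varphi_0(d)-\varphi_0(d+1))/(q-1)$. Therefore

$$H\ge\sum_{d=0}^{n-1}h_0(d)\ge11m\Big(\frac12-\frac1{1+q^n}\Big)\ge\frac{22m}5,$$

because $q^n\ge(12/11)^{30}>9$.

(c) Since $0<h\le1/4$, the term of the changed item in $H\bar\xi$ changes by at most $\|\xi\|/2$. Every other item either keeps its rank or moves between two adjacent ranks, and different items use different adjacent pairs. Their total contribution is at most $\|\xi\|\sum_r|h(r+1)-h(r)|$. This is at most $\|\xi\|/2$, because $h$ is unimodal with maximum $1/4$. ∎

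### A.2 Proof of Lemma 1

Dividing (2) by $\mathbb Eh(M')>0$ turns it into $\xi=\beta+A\xi$, where

$$\beta(i,k)=\frac{\mathbb E[\varphi(M^*)-\varphi(M')]}{\mathbb Eh(M')},\qquad (A\xi)(i,k)=\frac{\mathbb E[h(M')\bar\xi(\omega')-h(M^*)\bar\xi(\omega)]}{\mathbb Eh(M')}.$$

The ranks $M^*$ and $M'$ count the same items of the other producers. Each also counts between $0$ and $m$ items of the producer of $i$. Hence $|M^*-M'|\le m$, and Lemma 2(a) gives

$$|\varphi(M^*)-\varphi(M')|\le\frac{h(M')}{10},\qquad |h(M^*)-h(M')|\le\frac{h(M')}{10}.$$

In particular, $\|\beta\|\le1/10$.

The states $\omega$ and $\omega'$ differ in at most $m$ entries. Changing these one at a time and applying Lemma 2(b,c) gives $|\bar\xi(\omega')-\bar\xi(\omega)|\le\frac5{22}\|\xi\|$ almost surely. Also $|\bar\xi(\omega)|\le\|\xi\|$. Thus

$$|h(M')\bar\xi(\omega')-h(M^*)\bar\xi(\omega)|\le\Big(\frac5{22}+\frac1{10}\Big)h(M')\|\xi\|\le\frac13h(M')\|\xi\| .$$

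So $A$ has operator norm at most $1/3$, and $I-A$ is invertible. The solution satisfies $\|\xi\|\le\frac1{10}\cdot\frac32=\frac3{20}$. ∎

### A.3 Proof of Theorem 1

First let $n\ge30m$. Then $B\ge3$, and $\theta_b\in[n]$ for $1\le b<B$.

**Validity.** By Lemma 1, $|\xi(i,G_i)-\bar\xi|\le3/10$. Also $1-q^{-5m}\ge1-(11/12)^5>3/10$. Since $\varphi_{\theta\pm5m}(r)=\varphi_\theta(r\mp5m)$, the lower bound in Lemma 2(a) yields

$$\varphi_{\theta_b-5m}(M_i)\le C_{i,b}\le\varphi_{\theta_b+5m}(M_i)\qquad(1\le b<B).\tag3$$

Consecutive thresholds are $10m$ apart. Hence $0=C_{i,0}\le C_{i,1}\le\dots\le C_{i,B}=1$, and every row of $X$ is a probability vector.

By (1), $\sum_iC_{i,b}=x_b$. Linear interpolation then gives $\sum_iF_i(x)=x$ on $[0,n]$, so every column of $X$ sums to one. Step 5 is therefore possible, and

$$\Pr(\Pi_i\le x\mid\omega)=F_i(x)\qquad\text{for integers }0\le x\le n.$$

**Consistency.** Let $T_b(j)$ be the right side of (2) for the threshold $\theta_b$, and put $T_0=0$ and $T_B=1$. For $j=\sigma_k(i)$, equation (2) says that $\mathbb E[C_{i,b}\mid G_i=k]=T_b(j)$.

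The cut points are deterministic. So $\Pr(\Pi_i\le x\mid G_i=k)$ is the value at $x$ of the piecewise linear function through the points $(x_b,T_b(j))$. This depends on $(i,k)$ only through $j$.

**Monotonicity.** Fix $1\le b<B$ and $j<n$. For $|c|<1$, the map $v\mapsto v-cv(1-v)$ is strictly increasing on $[0,1]$. Hence, in every state, the map

$$r\longmapsto\varphi(r)-h(r)\bar\xi(\omega)$$

is strictly decreasing.

Couple the virtual items for $j$ and $j+1$ by using the same state $\omega$ and the scores $w$ and $w+1$. The second rank is at least the first. Their difference has mean one, because the densities of the $n$ scores sum to one on $(0,n)$. It follows that $T_b(j+1)<T_b(j)$.

For $0<x<n$, the interpolation at $x$ puts positive weight on some index $1\le b<B$. This proves strict monotonicity.

**Displacement.** For $1\le b<B$ and $\theta=\theta_b$,

$$x_b-\theta=\sum_{r=\theta+1}^n\varphi(r)-\sum_{r=1}^{\theta}(1-\varphi(r)).$$

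Both sums are nonnegative and at most

$$\frac12+\int_0^\infty\frac{dy}{1+q^y}=\frac12+\frac{\ln2}{\ln q}<10m .$$

So $|x_b-\theta_b|\le10m$. This also holds for $b=0$ and $b=B$.

Now let $x_{b-1}\le x\le x_b$. Then $\theta_b\le x+20m$ and $\theta_{b-1}\ge x-20m$. Using (3), together with $\varphi_\theta(r)\le q^{\theta-r}$ and $1-\varphi_\theta(r)\le q^{r-\theta}$, we obtain

$$F_i(x)\le C_{i,b}\le q^{\theta_b+5m-M_i}\le q^{25m+x-M_i},$$

$$1-F_i(x)\le1-C_{i,b-1}\le q^{M_i-\theta_{b-1}+5m}\le q^{25m+M_i-x}.$$

The first line remains true for $b=B$, since $\theta_B\ge n$. The second remains true for $b=1$, since $\theta_0=0$.

For an integer $a\ge1$, these bounds give

$$\Pr(|\Pi_i-M_i|\ge a\mid\omega)\le(1+q)\,q^{25m-a}\le q^{34m-a},$$

where we used $1+q\le(12/11)^9\le q^{9m}$. Taking $a=34m+d$ proves the tail bound.

It also shows that $|\Pi_i-M_i|$ is stochastically at most $34m+Y$, where $\Pr(Y\ge d)=q^{-d}$ for integers $d\ge0$. The variable $Y$ has mean $11m$ and variance $121m^2+11m\le132m^2$. Hence

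$$\mathbb E(\Pi_i-M_i)^2\le(45^2+132)\,m^2<(47m)^2 .$$

Minkowski's inequality now gives $\mathrm{Err}(\Pi)\le\mathrm{Err}(M)+47m$.

**Running time.** The coefficients of (2) are determined by the joint laws of at most two ranks and their arms. One of the ranks may be that of the virtual item.

Condition on the scores and arms of the items concerned. The producers then contribute independently to the two ranks. So the joint generating function is a product, over producers, of polynomials in two formal variables. Each factor is a mixture over arms of a product over that producer's items.

On every unit square of the two scores, split along the diagonal, the coefficients are rational polynomials in the scores of total degree at most $n$. They can be expanded and integrated exactly in polynomial time. The values of $\varphi$ and $h$ are rationals of polynomial length.

There are fewer than $n$ systems (2), each with $nK$ unknowns. The matrix $X$ depends on the scores only through $M$, which is sampled by uniform tie-breaking. Finally, a rational mixture can be sampled exactly in expected polynomial time.

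**Short lists.** If $n<30m$, the displacement bounds hold for every design. It remains to exhibit one that is consistent and strictly monotone.

Put $c(j)=(n+1)/2-j$. For a producer $o$ with $n_o<n$ items, let $Z_o=\sum_{l\in o}\big(c(t_l)-\mathbb Ec(t_l)\big)$. Define

$$Y_i=c(t_i)-\sum_{o\not\ni i}\frac{Z_o}{n-n_o},\qquad X_{is}=\frac1n+\frac{c(s)Y_i}{n^4}.$$

We have $\sum_sc(s)=0$ and $\sum_iY_i=\sum_i\mathbb Ec(t_i)=0$. Also $|c|\le n/2$ and $|Y_i|\le2n^2$. So $X$ is doubly stochastic, and we draw $\Pi$ as in Step 5.

By Assumption 1, $\mathbb E[Y_i\mid G_i=k]=c(\sigma_k(i))$. Every arm therefore has the same kernel, with

$$\sum_{s\le x}\kappa(j,s)=\frac xn+\frac{x(n-x)}{2n^4}\,c(j).$$

This is strictly decreasing in $j$ for $0<x<n$. ∎

### A.4 Proof of Theorem 2

Let $\mathcal T$ be a finite set of types, and let $w:\mathcal T\times[n]\to\mathbb R$. Define

$$V(\tau_1,\dots,\tau_n)=\max_\pi\sum_iw(\tau_i,\pi_i),$$

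where $\pi$ ranges over permutations. Let $W(\mu_1,\dots,\mu_n)$ be the mean of $V$ when the types $\tau_i\sim\mu_i$ are independent.

**Lemma 3.** *With $\bar\mu=\frac1n\sum_i\mu_i$, we have $W(\mu_1,\dots,\mu_n)\ge W(\bar\mu,\dots,\bar\mu)$.*

*Proof.* Fix $\tau_3,\dots,\tau_n$, and put $f(a,b)=V(a,b,\tau_3,\dots,\tau_n)$. We first show that

$$f(a,b)+f(c,d)\le\max\{f(a,c)+f(b,d),\ f(a,d)+f(b,c)\}.\tag4$$

Treat $a,b,c,d$ as four distinct agents, even if some of their types coincide. Overlay optimal matchings for $f(a,b)$ and $f(c,d)$. These four agents have degree one, while all other agents and all positions have degree two.

The alternating path from $a$ enters positions along the first matching and agents along the second. It therefore ends at $c$ or at $d$. Exchanging the two matchings along this path preserves their total weight. It produces matchings for the pairs $(c,b)$ and $(a,d)$, or for the pairs $(d,b)$ and $(c,a)$. This proves (4).

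Fix a type $o$, and put $e(a,b)=f(a,o)+f(b,o)-f(a,b)$. Taking $d=o$ in (4) gives

$$e(a,b)\ge\min\{e(a,c),e(c,b)\}.$$

So, for every real $\lambda$, the relation $e(a,b)\ge\lambda$ is symmetric and transitive. Its indicator matrix is a sum of all-ones blocks on disjoint sets, and is therefore positive semidefinite. We also have

$$e=\min e+\int_{\min e}^\infty\mathbf 1\{e\ge\lambda\}\,d\lambda .$$

Hence, whenever $\sum_a\delta_a=0$,

$$\sum_{a,b}\delta_a\delta_bf(a,b)=-\sum_{a,b}\delta_a\delta_be(a,b)\le0 .$$

Apply this with $\delta=(\mu_1-\mu_2)/2$, and let $\nu=(\mu_1+\mu_2)/2$. Averaging over $\tau_3,\dots,\tau_n$ gives

$$W(\mu_1,\mu_2,\mu_3,\dots)-W(\nu,\nu,\mu_3,\dots)=-\mathbb E\sum_{a,b}\delta_a\delta_bf(a,b)\ge0 .$$

By symmetry, averaging any two of the laws does not increase $W$.

The tuples of laws with average $\bar\mu$ form a compact set. Among the minimizers of $W$ on this set, choose one that minimizes $\sum_i\|\mu_i\|_2^2$. If two of its laws differed, averaging them would give a minimizer with a smaller sum. So all its laws equal $\bar\mu$. ∎

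**Existence of the design.** Take $\mathcal T=[n]\times[K]$, and let $\mu_i$ be the law of $(i,G_i)$. These types are independent because $m=1$. Each design gives an array

$$z((i,k),s)=\Pr(G_i=k,\ \Pi_i=s).$$

The arrays form a compact convex set $\mathcal Z$. Optimizing separately for each assignment of arms shows that

$$\max_{z\in\mathcal Z}\langle w,z\rangle=W(\mu_1,\dots,\mu_n).$$

Now draw $n$ types independently from $\bar\mu$, and let an agent of type $(i,k)$ request position $\sigma_k(i)$. The requests are independent and uniform. Sort the agents by request, with random ties. Given its type $(i,k)$, an agent's position has law $\kappa^\circ(\sigma_k(i),\cdot)$. Since $n\bar\mu(i,k)=p_k$, the expected number of agents of type $(i,k)$ at position $s$ is

$$z^\circ((i,k),s)=p_k\,\kappa^\circ(\sigma_k(i),s).$$

Sorting is a feasible assignment. So Lemma 3 gives, for every $w$,

$$\langle w,z^\circ\rangle\le W(\bar\mu,\dots,\bar\mu)\le\max_{z\in\mathcal Z}\langle w,z\rangle .$$

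By the separating hyperplane theorem, $z^\circ\in\mathcal Z$. A design with this array has $\kappa_k=\kappa^\circ$ for all $k$. It is strictly monotone, because $\Pr(\mathrm{Bin}(n-1,p)\le x-1)$ is strictly decreasing in $p$ for $x\in[n-1]$.

**Error.** For a consistent design, $\mathrm{Err}^2=\frac1n\sum_{j,s}\kappa(j,s)(s-j)^2$. To evaluate this for $\kappa^\circ$, let $y$ be uniform on $(0,n)$. Put $j=\lceil y\rceil$ and $v=y-j+1$, and let $s=1+\mathrm{Bin}(n-1,y/n)$.

Given $y$, the difference $s-j$ has mean $v-y/n$ and variance $(n-1)\frac yn(1-\frac yn)$. Both $v$ and $y/n$ are uniform on $(0,1)$, and their covariance is $1/(12n)$. Therefore

$$\mathrm{Err}^2=\Big(\frac16-\frac1{6n}\Big)+\frac{n-1}6=\frac{n^2-1}{6n}.$$

For the $n$ cyclic shifts with equal shares, the requests are independent and uniform. The merge $M$ then has kernel $\kappa^\circ$, and no design has a smaller error than $M$. ∎

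### A.5 Proof of Theorem 3

Every merge keeps each group in that group's own positions. We treat the first group, since the others differ only by a shift. Let $p_1$ denote the total share of the arms that use $\sigma_1$, so that $p_1+p_2+p_3=1$.

Let $P_r$ and $Q_r$ be the $r$-th items of $P$ and $Q$. Item $P_r$ in arm 3 and item $Q_r$ in arm 1 both request position $m+r$. Define the 1-Lipschitz function $g(s)=\max\{m+1-s,0\}$.

Suppose that $P$ is in arm 3. With probability $(1-p_1)(1-p_2)(1-p_3)$, producer $Q$ does not use $\sigma_1$, producer $R$ does not use $\sigma_2$, and producer $S$ does not use $\sigma_3$. All their items then request positions beyond $2m$, so $\tilde M_{P_r}=r$.

Suppose instead that $Q$ is in arm 1. Then $\tilde M_{Q_r}\ge r$ always. If $P$ is not in arm 3, or if $S$ is in arm 3, then $m$ items request positions in $[m]$, and so $\tilde M_{Q_r}>m$. Hence $\tilde M_{Q_r}\le m$ has probability at most $p_3(1-p_3)$.

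Since $(1-p_1)(1-p_2)-p_3=p_1p_2$, we conclude that

$$\mathbb E[g(\tilde M_{P_r})\mid P\text{ in arm }3]-\mathbb E[g(\tilde M_{Q_r})\mid Q\text{ in arm }1]\ge(m+1-r)\,p_1p_2(1-p_3)>0 .$$

For a consistent design, the corresponding difference is zero. So no merge is consistent.

Now let $K=3$ with equal shares, and let $\Pi$ be consistent. The lower bound above equals $\frac2{27}(m+1-r)$. The function $g$ is 1-Lipschitz, and each conditioning event has probability $1/3$. Therefore

$$\mathbb E|\Pi_{P_r}-\tilde M_{P_r}|+\mathbb E|\Pi_{Q_r}-\tilde M_{Q_r}|\ge\frac2{81}(m+1-r).$$

Summing over $r\in[m]$ gives $m(m+1)/81$ for each group of $4m$ items, which is $(m+1)/324$ per item. ∎
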